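\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xcolor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Pop}{\mathsf{Pop}}
\DeclareMathOperator{\ung}{ung}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}
\title{Optimal Pop-Stack-Sorting for Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Coxeter pop-stack-sorting operator factors an element of a finite Coxeter group greedily into longest elements of parabolic subgroups, with lengths adding. Defant proved that in an irreducible group with Coxeter number $h$, it uses $h-1$ factors in the worst case. We study the shortest such factorization and prove that it has $(\frac12+o(1))h$ factors for almost every element of $S_n$, $B_n$, and $D_n$. In particular, $(\frac12+o(1))n$ passes through a pop-stack whose contents stay in order are necessary and sufficient to sort almost every permutation.

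More generally, we find the asymptotic number of moves needed to pass between two projections of a point set equidistributed in a centrally symmetric planar convex body. It follows that the bound in Ungar's slope theorem is asymptotically attained by allowable sequences that follow any such point set, and that almost every permutation lies on an allowable sequence of asymptotically minimum length. The moves are constructed from periodic tilings of the plane by squares.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

\subsection{Greedy and Optimal Sorting}
A \emph{pop-stack}, introduced by Avis and Newborn \cite{Avis}, is a stack that must be emptied whenever it is popped. Suppose its contents are required to increase from top to bottom. Then one pass through it reverses some disjoint decreasing blocks of consecutive entries of a permutation, and we may choose the blocks. Defant and Li \cite{DefantLi} call this operation an \emph{Ungar move}. The pop-stack-sorting map $\Pop$ makes the greedy choice and reverses every maximal decreasing block. Ungar \cite{Ungar} proved that $n-1$ greedy passes sort every permutation in $S_n$; see also \cite{AlbertVatter,Asinowski}.

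These notions make sense in any finite Coxeter system $(W,S)$. Let $w_0(J)$ be the longest element of the subgroup generated by $J\subseteq S$, and let $D_R(w)$ be the right descent set of $w$.

\begin{definition}
An \dfn{Ungar move} replaces $w\in W$ by $ww_0(J)$ for some $J\subseteq D_R(w)$. The \dfn{Ungar length} $\ung(w)=\ung_W(w)$ is the least number of Ungar moves that take $w$ to the identity. Equivalently, it is the least $k$ for which there is a length-additive factorization $w=w_0(J_1)\cdots w_0(J_k)$.
\end{definition}

The choice $J=D_R(w)$ gives Defant's Coxeter pop-stack-sorting operator \cite{DefantCoxeter}, whose iterates compute the Brieskorn normal form \cite{Brieskorn}. Defant showed that if $W$ is irreducible with Coxeter number $h$, then the longest normal form has $h-1$ factors. Hence $\ung(w)\leq h-1$. In the worst case nothing is gained by planning ahead in $S_n$, since $\ung(23\cdots n1)=n-1$.

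Typical elements are harder to understand. Defant conjectured that the greedy algorithm takes $(1-o(1))h$ steps on average in $S_n$ \cite{DefantFertility} and in $B_n$ and $D_n$ \cite{DefantCoxeter}. He observed a lower bound of $(\frac12-o(1))n$ in $S_n$ and asked whether the constant could be raised. Lichev \cite{Lichev} raised it to $0.503$. Randomly chosen Ungar moves were studied by Defant and Li \cite{DefantLi} and by Shen \cite{Shen}. Our first main result determines what happens when the moves are chosen optimally.

\begin{theorem}\label{ThmMain}
Let $W$ be $S_n$, $B_n$, or $D_n$, with Coxeter number $h=n$, $2n$, or $2n-2$, respectively. If $w$ is uniformly random in $W$, then $\ung(w)/h\to\frac12$ in probability as $n\to\infty$. In particular,
\[\frac1{|W|}\sum_{w\in W}\ung(w)\sim\frac h2.\]
\end{theorem}

The lower bound comes from an argument of Ungar: in the long run, only one entry can cross the middle of a permutation from left to right in every two moves, and about $n/4$ entries have to do so. The substance of the theorem is the upper bound. A strategy that attains it must keep the middle working at full capacity almost all the time. Meanwhile, it must carry some entries a distance $n-o(n)$ in about $n/2$ moves, and it may never create an inversion.

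Lichev's theorem says that the greedy algorithm needs at least $0.503n$ steps with probability tending to $1$, so we obtain the following.

\begin{corollary}
For almost every $w\in S_n$, the Brieskorn normal form of $w$ has at least $(0.003-o(1))n$ more factors than a shortest length-additive factorization of $w$ into elements $w_0(J)$.
\end{corollary}

We neither use nor prove Defant's conjecture. By Theorem~\ref{ThmMain}, it is equivalent to the statement that the greedy algorithm is asymptotically twice as slow as the optimal one on average.

\subsection{Allowable Sequences}
Theorem~\ref{ThmMain} follows from a geometric result. A \dfn{move} on an ordering of a finite set reverses some disjoint blocks of consecutive elements. A sequence of moves is \dfn{reduced} if no pair of elements is reversed twice. We write $\dist(\pi,\pi')$ for the least length of a reduced sequence that takes the ordering $\pi$ to the ordering $\pi'$. An \dfn{allowable sequence} is a reduced sequence of at least two nontrivial moves that takes an ordering to its reverse.

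If $P\subseteq\R^2$ is finite and $f$ is a linear functional that is injective on $P$, let $P^f$ be the ordering of $P$ by increasing values of $f$. When $P$ is not collinear, rotating $f$ through a half-turn produces an allowable sequence with one move for each direction determined by $P$. Following this approach of Goodman and Pollack \cite{Goodman}, Ungar \cite{Ungar} solved the slope problem by proving that an allowable sequence on $n$ elements has at least $2\lfloor n/2\rfloor$ moves.

The known configurations attaining this bound are very special; see the catalogue of Jamison and Hill \cite{Jamison} and, for allowable sequences, the work of Fern\'andez-Merchant and H\"am\"al\"ainen \cite{Fernandez}. The natural candidates among sets that fill a region of the plane are lattices, and they fall short. Counting primitive vectors shows that the $n$ lattice points in a large dilate of a centrally symmetric convex body determine $(12/\pi^2+o(1))n$ directions. We show that this loss disappears if the moves need not come from straight lines.

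Let $K=-K$ be a planar convex body of area $1$. Sets $P_n\subseteq K$ with $|P_n|=n$, defined for infinitely many $n$, are \dfn{equidistributed} in $K$ if $|P_n\cap R|/n\to\area(K\cap R)$ for every rectangle $R$. The same limit then holds for every polygonal region $R$.

\begin{theorem}\label{ThmConvex}
Let the sets $P_n$ be equidistributed in $K$. Let $f$ and $f'$ be linearly independent linear functionals that are injective on every $P_n$. Then
\[\dist\bigl(P_n^f,P_n^{f'}\bigr)=(a+o(1))n,\qquad\text{where }a=\area\{\xi\in K:f(\xi)f'(\xi)<0\}.\]
\end{theorem}

Thus, an allowable sequence of nearly minimum length need not resemble any of the known extremal examples.

\begin{corollary}\label{CorAllowable}
Let the sets $P_n$ be equidistributed in $K$. Let $f_1,\ldots,f_k$, where $k\geq2$, be pairwise independent linear functionals that are injective on every $P_n$ and occur in this order during a half-turn from $f_1$ to $-f_1$. There is an allowable sequence of $(1+o(1))n$ moves that passes through $P_n^{f_1},\ldots,P_n^{f_k}$. Moreover, almost every permutation in $S_n$ lies on an allowable sequence of $(1+o(1))n$ moves that starts at the identity.
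\end{corollary}

To prove the upper bound in Theorem~\ref{ThmConvex}, we imitate a shear, in which the speeds of the points are uniformly distributed over an interval. Periodic tilings by squares give sequences of moves that work at full capacity everywhere, but each has only a few speeds. We find a family of tilings whose distributions of speeds average to exactly the uniform one, and we run them one after another.

\subsection{Outline}
Section~\ref{Sec:Prelim} collects facts about signed permutations and sorting. Section~\ref{Sec:Lower} contains the lower bounds. In Section~\ref{Sec:Tilings}, we construct the tilings and average them. In Section~\ref{Sec:Upper}, we apply the resulting moves to point sets and prove Theorems~\ref{ThmMain} and~\ref{ThmConvex} and Corollary~\ref{CorAllowable}. Section~\ref{Sec:Further} lists some open questions.

\section{Preliminaries}\label{Sec:Prelim}

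\subsection{Coxeter Groups}
We refer to \cite{BjornerBrenti} for background. We regard $B_n$ as the group of permutations $w$ of $\{\pm1,\ldots,\pm n\}$ with $w(-i)=-w(i)$. The \dfn{word} of $w$ is $w(-n)\cdots w(-1)w(1)\cdots w(n)$, which we also view as an element of $S_{2n}$. The simple generators are $\tau,s_1,\ldots,s_{n-1}$. Right multiplication by $\tau$ negates $w(1)$, and right multiplication by $s_i$ exchanges $w(i)$ and $w(i+1)$. The Ungar moves of $B_n$ are precisely the Ungar moves on the word whose set of blocks is symmetric about its center.

The group $D_n$ consists of the $w\in B_n$ for which an even number of $w(1),\ldots,w(n)$ are negative. Its simple generators are $s_0=\tau s_1\tau$ and $s_1,\ldots,s_{n-1}$. Suppose $u\leq w$ in the right weak order on $D_n$. If $b>c$, $b\neq-c$, and $b$ precedes $c$ in the word of $u$, then $b$ precedes $c$ in the word of $w$.

\begin{lemma}\label{LemBD}
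If $w\in D_n$, then $\ung_{D_n}(w)\leq\ung_{B_n}(w)$.
\end{lemma}

\begin{proof}
For $u\in B_n$, let $\ell'(u)$ count the positive roots $e_j\pm e_i$ that $u$ makes negative. This function restricts to the length function of $D_n$. It is unchanged by multiplication by $\tau$ on either side, and it is additive on length-additive products in $B_n$. Each element $w_0(J)$ of $B_n$ has the form $u$ or $u\tau$, where $u$ is the longest element of a standard parabolic subgroup of $D_n$. Conjugation by $\tau$ is a diagram automorphism of $D_n$, so it permutes these elements $u$.

Take a shortest factorization of $w$ in $B_n$ and move all the factors $\tau$ to the right. They cancel because $w\in D_n$. What remains is a length-additive factorization in $D_n$ with the same number of factors.
\end{proof}

\subsection{Sorting}
Label the elements of a set by their ranks in $\pi'$, so that $\pi$ becomes a permutation $w$. Reduced sequences from $\pi$ to $\pi'$ are then the same as sequences of Ungar moves that sort $w$. Hence $\dist(\pi,\pi')=\ung(w)$.

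To handle type $B$ at the same time, we say we are in the \dfn{symmetric case} when the underlying set has an involution $\xi\mapsto-\xi$ without fixed points. An ordering is \dfn{symmetric} if the involution reverses it, and a sequence of moves is symmetric if all of its orderings are.

\begin{lemma}\label{LemShort}
Suppose the ranks of each element in $\pi$ and $\pi'$ differ by at most $b$. There is a reduced sequence of at most $2b+1$ moves from $\pi$ to $\pi'$ in which all blocks have size $2$. It can be taken symmetric if $\pi$ and $\pi'$ are symmetric.
\end{lemma}

\begin{proof}
Odd-even transposition sort alternately sorts all pairs of places $(i,i+1)$ with $i$ odd and all those with $i$ even. It sorts a word of length $m$ in $m$ rounds \cite[Section~5.3.4, Exercise~37]{Knuth}, and hence in $m+1$ rounds if it starts with the other parity. Apply it to $w$. Fix $k$, and replace the entries that are at most $k$ by $0$ and the others by $1$. The places $i\leq k-b$ hold zeros and the places $i>k+b$ hold ones, and these never change. At most $2b$ places remain, so the binary word is sorted after $2b+1$ rounds. As $k$ is arbitrary, $w$ is sorted too. In the symmetric case, the word has even length, so each round is invariant under reflection.
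\end{proof}

The next lemma converts a sequence of moves designed for slightly wrong values into one that respects the true values.

\begin{lemma}\label{LemRobust}
Let $F$ and $\widetilde F$ be real functions on a finite set, with $F$ injective and $|F-\widetilde F|\leq\delta$. Suppose a sequence of $k$ moves takes $\pi$ to $\widetilde\pi$ and that every block it reverses has size at most $7$ and is decreasing in $\widetilde F$. Call a move \dfn{risky} if one of its blocks contains two elements whose $\widetilde F$-values differ by at most $2\delta$, and suppose $k'$ moves are risky.

Then there is a sequence of at most $k+5k'$ moves, reversing only blocks that are decreasing in $F$, that takes $\pi$ to an ordering $\pi'$ with $|F(\pi'_i)-\widetilde F(\widetilde\pi_i)|\leq\delta$ for every place $i$. It can be taken symmetric if the given sequence is symmetric and $F$ is odd.
\end{lemma}

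\begin{proof}
Start with two copies of $\pi$. Whenever the given sequence reverses some blocks of the first copy, sort the same places of the second copy by $F$. If two real words differ by at most $\delta$ in each place, then so do their increasing rearrangements. The required inequality therefore holds after every step.

If a move is not risky, this inequality shows that the corresponding blocks of the second copy are decreasing in $F$, so one move sorts them. If it is risky, we apply $\Pop$ within all of these blocks simultaneously until they are sorted. This takes at most $6$ moves by Ungar's theorem. Both operations preserve symmetry.
\end{proof}

\section{Lower Bounds}\label{Sec:Lower}

The following lemma is Ungar's waiting argument \cite{Ungar}, written in terms of the Coxeter diagram.

\begin{lemma}\label{LemWait}
Let $u_0,\ldots,u_k\in W$ satisfy $u_t=u_{t-1}w_0(J_t)$ with $J_t\subseteq D_R(u_{t-1})$. Fix $s\in S$. For each $t$, let $d_t\geq0$ be an integer such that $J_t$ contains every vertex at distance less than $d_t$ from $s$ in the Coxeter diagram. Then $k\geq2\sum_td_t-2\max_td_t$.
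\end{lemma}

\begin{proof}
The elements of $J_t$ are descents of $u_{t-1}$ and are not descents of $u_t$. A generator that is neither in $J_t$ nor adjacent to it is a descent of both elements or of neither.

Let $B(d)$ be the set of vertices at distance less than $d$ from $s$. If $B(d)$ contains no descent of $u_{t-1}$, then it is disjoint from $J_t$, so $B(d-1)$ contains no descent of $u_t$. Likewise, if $B(d)$ consists of descents of $u_t$, then it is disjoint from $J_t$, so $B(d-1)$ consists of descents of $u_{t-1}$.

Now suppose $t<t'$ and $d_t,d_{t'}>0$. By induction, $s$ is not a descent of any $u_j$ with $t\leq j<t+d_t$, while it is a descent of every $u_j$ with $t'-d_{t'}\leq j<t'$. If $t'-t<d_t+d_{t'}$, then $j=\max\{t,t'-d_{t'}\}$ lies in both ranges. Hence $t'-t\geq d_t+d_{t'}$. Summing over consecutive indices with $d_t>0$ proves the lemma.
\end{proof}

\begin{lemma}\label{LemChain}
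In the setting of Theorem~\ref{ThmConvex}, the largest subset of $P_n$ that is ordered oppositely by $f$ and $f'$ has size $o(n)$.
\end{lemma}

\begin{proof}
Use level lines of $f$ and $f'$ to cut a fixed parallelogram containing $K$ into $k^2$ congruent half-open cells. Such a subset meets at most $2k-1$ cells, and each cell contains $O(n/k^2)+o(n)$ points. Let $k$ be arbitrarily large.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{ThmConvex}]
Let $m$ be the number of points of $P_n$ with $f<0$. By central symmetry of $K$, we have $m=n/2+o(n)$, and $(a/2+o(1))n$ of these points satisfy $f'>0$. Only $o(n)$ of the first $m$ points of $P_n^{f'}$ satisfy $f'>0$. Therefore, at least $(a/2-o(1))n$ points must leave the first $m$ places.

If the $t^\text{th}$ move has a block with $l\geq1$ places among the first $m$ and $r\geq1$ places after them, put $d_t=\min\{l,r\}$. Otherwise, put $d_t=0$. Exactly $d_t$ points leave the first $m$ places in this move. Lemma~\ref{LemChain} gives $\max_td_t=o(n)$, so Lemma~\ref{LemWait} with $s=s_m$ shows that there are at least $(a-o(1))n$ moves.
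\end{proof}

The \dfn{plot} of $w\in S_n$ is the set of points $\frac1n\left(i-\frac{n+1}2,\,w(i)-\frac{n+1}2\right)$. The plot of a signed permutation is the plot of its word. A sequence of permutations or signed permutations is \dfn{quasirandom} if its plots are equidistributed in the square $[-\frac12,\frac12]^2$.

\begin{proposition}\label{PropD}
If the elements $w_n\in D_n$ form a quasirandom sequence, then $\ung_{D_n}(w_n)\geq n-o(n)$.
\end{proposition}

\begin{proof}
Fix $m\geq2$, and let $\operatorname{neg}(u)$ count the indices $i>m$ with $u(i)<0$. Then $\operatorname{neg}(w_n)=n/2+o(n)$. Consider a move $u\mapsto uw_0(J)$ in a sequence that sorts $w_n$. We will choose a number $d$ that satisfies the hypothesis of Lemma~\ref{LemWait} for $s=s_m$ and is such that $\operatorname{neg}$ changes by at most $\frac m{m-1}d$.

If $s_m\notin J$, then $\operatorname{neg}$ does not change, and we take $d=0$. Otherwise, choose $r\geq1$ and $1\leq l\leq m-1$ maximal such that $s_{m-l+1},\ldots,s_{m+r-1}\in J$. There are three cases.
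\begin{itemize}
\item If $l<m-1$, the component of $J$ containing $s_m$ reverses the places $m-l+1,\ldots,m+r$. The change is at most $d=\min\{l,r\}$.
\item If $l=m-1$ and $J$ contains at most one of $s_0$ and $s_1$, then, up to conjugation by $\tau$, this component reverses the places $2,\ldots,m+r$ or $1,\ldots,m+r$. At most $\min\{m,r\}$ of the entries in places greater than $m$ are replaced, and the rest are permuted without sign changes. Take $d=\min\{m-1,r\}$.
\item If $l=m-1$ and $s_0,s_1\in J$, then we may take $d=r$, and the change is at most $r$.
\end{itemize}
In each case, $d\leq r$. The entries $u(m+1)>\cdots>u(m+r)$ also form a decreasing subsequence of the word of $w_n$, so $r=o(n)$ by Lemma~\ref{LemChain}. Lemma~\ref{LemWait} now gives $\ung_{D_n}(w_n)\geq\frac{m-1}mn-o(n)$, and $m$ is arbitrary.
\end{proof}

\section{Periodic Moves from Square Tilings}\label{Sec:Tilings}

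\subsection{Wires and Walls}
We identify $(i,j)\in\Z^2$ with the unit cell centered there, which lies in row $i$ and column $j$. The \dfn{time} of a point $(i,j)\in\R^2$ is $i+j$, and its \dfn{position} is $j-i$. The \dfn{square} of side $m$ with \dfn{corner} $(i,j)$ consists of the cells in rows $i,\ldots,i+m-1$ and columns $j,\ldots,j+m-1$. The time and position of a square or of a unit edge are those of its center.

Consider a square of side $m$, time $t$, and position $d$. Its boundary has $2m$ incoming unit edges, with times less than $t$, and $2m$ outgoing ones, with times greater than $t$. There is one of each kind at every position in its \dfn{block} $\{d-m+\frac12,\ldots,d+m-\frac12\}$. Join each incoming edge to the antipodal outgoing edge. In a tiling of the plane by squares, these segments link up into \dfn{wires}. A \dfn{row wire} enters each of its squares along a row, and it leaves along the row obtained by reversing the rows of that square. The other wires are \dfn{column wires}.

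A tiling defines a sequence of moves on a bi-infinite word with positions in $\Z+\frac12$: at time $t$, reverse the blocks of all squares of time $t$. These blocks are disjoint, since each is the union of the pairs $\{d'\pm\frac12\}$ over the positions $d'$ of the cells of time $t$ in its square. The line of points with a given position in $\Z+\frac12$ passes through exactly the squares whose blocks contain that position. It does so in order of time, going from each square to the next through a shared unit edge. Hence, the letters of the word follow the wires. Row wires move to the right, and column wires move to the left.

Suppose the tiling is \dfn{periodic}, meaning invariant under a finite-index subgroup of $\Z^2$. Then each wire is periodic, and there are finitely many wires up to translation. Each wire therefore has a \dfn{speed} $v$: its position changes by $vk+O(1)$ in $k$ moves, with a constant that depends only on the tiling.

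\begin{definition}
A periodic tiling by squares of side at most $3$ is \dfn{admissible} if it is invariant under $(i,j)\mapsto(j,i)$ and if, in every square, the speeds of the entering row wires strictly increase with the row.
\end{definition}

The reflection $(i,j)\mapsto(j,i)$ negates positions and exchanges row wires with column wires. In an admissible tiling, it follows that the row wires occupy a set of positions of density $\frac12$, and that the speeds in each block strictly decrease from left to right just before it is reversed. Two wires therefore meet at most once, and wires of equal speed never meet.

Let $v_1>\cdots>v_r>0$ be the speeds of the row wires of an admissible tiling $T$. Let $\theta_c$ be the proportion of row wires, at any fixed time, whose speed is at least $v_c$. Thus $\theta_r=1$. Put $\theta_0=0$ and $v_{r+1}=0$. A square with $k$ cells of position $d$ carries exactly $k$ row wires across $d$, and the cells of position $d$ occur at every other time. So row wires cross $d$ at rate $\frac12$, which is the maximum permitted by Lemma~\ref{LemWait}. Writing this rate as a sum of densities times speeds gives
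\begin{equation}\label{EqFlux}
\sum_{c=1}^rv_c(\theta_c-\theta_{c-1})=1.
\end{equation}

An integer $d$ is \dfn{free} if every square containing a cell of position $d$ has position $d$ itself. At a free integer $d$, we may insert an extra letter, called a \dfn{wall}, between positions $d-\frac12$ and $d+\frac12$. It is the middle letter of every block that contains it, so it is a wire of speed $0$. After walls are inserted, the blocks have size at most $7$ and still have strictly decreasing speeds.

If the walls form a periodic set of density $1/\lambda-1$ and we renumber the positions consecutively, then all speeds are divided by $\lambda$ and all densities are multiplied by $\lambda$. Let $\varphi$ be the density of the free integers, and put $\lambda_T=1/(1+\varphi)\geq\frac12$. For $\lambda_T\leq\lambda\leq1$, define the \dfn{profile}
\begin{equation}\label{EqProfile}
V_{T,\lambda}(z)=\frac1\lambda\sum_{c=1}^r(v_c-v_{c+1})\,\mathbf 1[z<\lambda\theta_c]\qquad(0\leq z\leq1).
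\end{equation}
It lists, in decreasing order, the speeds of the faster half of all the wires, including walls. By \eqref{EqFlux}, its integral is $1$.

\subsection{The Tilings}
The tiling $U$ by unit squares has one speed, $v_1=1$, and $\lambda_U=\frac12$. We describe the other tilings by listing their squares of side greater than $1$. All remaining cells are unit squares.

\begin{lemma}\label{LemL}
Suppose $2\leq q\leq p-2$ and $q^2\equiv1\pmod p$. The squares of side $2$ with corners $(i,j)$ satisfying $j+qi\equiv0\pmod p$ define an admissible tiling $L(p,q)$ with
\[(v_1,v_2)=\left(\frac{q+1}{q-1},\ \frac{p-q-1}{p-q+1}\right),\qquad\theta_1=\frac{q-1}p.\]
Its free integers are those not congruent to $\pm1$ modulo $\gcd(q+1,p)$.
\end{lemma}

\begin{proof}
The lattice of corners contains none of $(1,0)$, $(0,1)$, and $(1,\pm1)$, so the squares do not overlap. It is invariant under reflection because $q^2\equiv1$.

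Consider the square with corner $(i,j)$. The wire leaving it in row $i$ next meets a large square at the corner $(i-1,j+q)$, and it again leaves in the smaller of the two rows. The wire leaving in row $i+1$ next meets one at $(i+1,j+p-q)$, and it again leaves in the larger row. These steps give the stated speeds, and the faster wire enters each square in the larger row.

The corners have density $1/(2p)$ per unit of time and position, and each fast wire meets one large square every $q-1$ units of time. So the fast wires have density $(q-1)/(2p)$. Finally, the positions of the corners are the multiples of $\gcd(q+1,p)$.
\end{proof}

\begin{example}
In $L(8,5)$, label the wires of speeds $\frac32,\frac12,-\frac12,-\frac32$ by $4,3,2,1$. The word has period $4$, and one period evolves as
\[4321\to1234\to4231\to2413\to2143,\]
where the second move acts across the boundaries between periods. The last word is a shift of the first. This is the pattern seen when sweeping the affine reflection arrangement of type $G_2$, in which one more family of lines plays the role of the walls.
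\end{example}

For the next two tilings, we use the following method. If two squares meet the same row, then the one in the earlier columns has the smaller position. We can therefore follow the row wires by taking the large squares in order of position and letting each reverse the wires in its rows.

Suppose the row wires are labeled so that equal labels never share a square. Suppose also that the labeled tiling is invariant under $(p,p)$ and under a translation that increases position by $H>0$. Assume that $k$ out of every $p$ consecutive rows carry a given label, and that the rows of these $k$ wires decrease by a total of $e$ over one period $H$. Then the wires with this label have
\begin{equation}\label{EqSpeed}
\text{speed}\quad v=\frac H{H-2e/k}\qquad\text{and proportion}\quad\frac k{pv}.
\end{equation}
Indeed, they do not cross and are permuted by $(p,p)$, so they have a common speed. Its value follows from the identity $\text{time}=\text{position}+2\cdot\text{row}$. Exactly $k$ of them cross a given integer in $2p$ units of time, so their density is $k/(2pv)$.

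\begin{lemma}\label{LemM}
Take the square of side $3$ with corner $(0,0)$, the square of side $2$ with corner $(2,8)$, and their translates by the lattice generated by $(3,3)$ and $(0,12)$. They define an admissible tiling $M$ with
\[(v_1,v_2,v_3)=(2,1,\tfrac23),\qquad(\theta_1,\theta_2)=(\tfrac16,\tfrac12),\qquad\lambda_M=\tfrac23.\]
\end{lemma}

\begin{proof}
Modulo $12$, the cells of the two kinds of squares have positions $-2,\ldots,2$ and $5,6,7$, respectively. Squares of equal position use different rows. So the squares do not overlap, and the free residues are $0,3,4,6,8,9$. The lattice contains $(12,0)$ and $(8,2)-(2,8)$, which gives invariance under reflection.

Just before position $0$, label the rows congruent to $0,1,2$ modulo $3$ by $\mathsf C,\mathsf B,\mathsf A$. The squares of side $3$ change each $\mathsf{CBA}$ to $\mathsf{ABC}$. The squares of side $2$ then change each $\mathsf{CA}$ to $\mathsf{AC}$, which restores the labeling. Apply \eqref{EqSpeed} with $p=3$, $H=12$, $k=1$, and $e=3,0,-3$ for $\mathsf A,\mathsf B,\mathsf C$.
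\end{proof}

The last family has a sparse class of wires that is substantially faster than all the others.

\begin{lemma}\label{LemG}
Let $g\geq3$. Take the squares of side $2$ with corners
\[(-2,-2),\qquad(1,1),\qquad(-k,2k+1),\qquad(2k+1,-k)\qquad(1\leq k\leq2g-3)\]
and their translates by the lattice generated by $(3-2g,4g-1)$ and $(4g-1,3-2g)$. They define an admissible tiling $G_g$ with
\[(v_1,v_2,v_3)=\left(\frac{3g-2}{g+1},\frac{3g-2}{3g-3},\frac g{g+1}\right),\qquad(\theta_1,\theta_2)=\left(\frac1{6g-4},\frac12\right),\qquad\lambda_{G_g}=\frac{3g-2}{4g-2}.\]
\end{lemma}

\begin{proof}
Invariance under reflection is clear. Put $p=2g+2$ and $H=6g-4$. The first generator increases position by $H$, and the two generators sum to $(p,p)$. Translating the fourth family of corners by the first generator, we find that the corners with positions in $[0,H)$ are as follows:
\begin{itemize}
\item at position $0$, those in rows $-2$ and $1$ modulo $p$;
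\item at position $3k+1$, for $1\leq k\leq2g-3$, those in rows $-k$ and $-2k-2$ modulo $p$.
\end{itemize}
Call these layer $0$ and layer $k$. Squares within a layer use different rows, and distinct positions of corners differ by at least $3$, so the squares do not overlap. Each of the $2g-2$ layers makes two integers non-free. Hence $\varphi=2g/H$, which gives $\lambda_{G_g}$.

Before layer $0$, label the rows $p$-periodically by the word $\mathsf B(\mathsf{CB})^{g-1}\mathsf{ACB}$, with $\mathsf A$ in row $0$. We claim that after layer $k$, the $p$ rows starting with row $-2k-2$ carry the word $(\mathsf{BC})^g\mathsf B$ with $\mathsf A$ inserted in row $-k$, that is, after its first $k+2$ letters.

Layer $0$ changes $\mathsf{CBACB}$ in rows $-2,\ldots,2$ to $\mathsf{BCABC}$, which proves the claim for $k=0$. Assume it for some $k\leq2g-4$. One square of layer $k+1$ changes the last two letters $\mathsf{CB}$ of the preceding period to $\mathsf{BC}$, so the alternating word now starts two rows earlier. The other moves $\mathsf A$ past the letter before it, which is $\mathsf C$ if $k$ is even and $\mathsf B$ if $k$ is odd. This proves the claim.

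For $k=2g-3$, the claim gives the original labeling shifted by $3-2g$ rows. So the labeling is invariant under the lattice. In every large square, the entering labels read $\mathsf{CB}$, $\mathsf{CA}$, or $\mathsf{BA}$, and these occur $2g-1$, $g-1$, and $g-2$ times per period, respectively. The pairs $(k,e)$ in \eqref{EqSpeed} for $\mathsf A,\mathsf B,\mathsf C$ are therefore
\[(1,\,2g-3),\qquad(g+1,\,g+1),\qquad(g,\,2-3g).\]
They give the stated speeds and the proportions $\frac1{6g-4},\frac{3g-3}{6g-4},\frac12$. Since $g\geq3$, we have $v_1>v_2>v_3$, so the tiling is admissible.
\end{proof}

\subsection{Averaging the Profiles}
The next proposition is the heart of the construction. It says that the uniform distribution of speeds on $[-2,2]$ can be obtained at full capacity.

\begin{proposition}\label{PropMix}
There are countably many admissible tilings $T$ and bounded measurable functions $\omega_T\geq0$, with $\omega_T$ supported in $[\lambda_T,1]$, such that
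\[\sum_T\int V_{T,\lambda}(z)\,\omega_T(\lambda)\lambda\,d\lambda=2(1-z)\quad\text{for all }z\in[0,1],\qquad\text{and}\qquad\sum_T\int\omega_T(\lambda)\lambda\,d\lambda=1.\]
\end{proposition}

\begin{proof}
The second identity follows by integrating the first over $z$. For each tiling, put $b_c=(v_c-v_{c+1})/\theta_c$. By \eqref{EqProfile} and the substitution $u=\lambda\theta_c$,
\[\int V_{T,\lambda}(z)\,\omega_T(\lambda)\lambda\,d\lambda=\int_z^1\sum_cb_c\,\omega_T(u/\theta_c)\,du.\]
It therefore suffices to arrange that
\begin{equation}\label{EqGoal}
\sum_T\sum_cb_c\,\omega_T(u/\theta_c)=2\qquad(0<u\leq1).
\end{equation}

We partition $(0,\frac12]$ into intervals $I_T$ and use the term $c=1$ of $T$ to cover $I_T$. The following table treats $(\frac1{14},\frac12]$. Its last column is explained below.
\[\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c}
T&\theta_1&\lambda_T&I_T&I_T/\theta_1&\text{load}\\\hline
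L(8,5)&1/2&2/3&(1/3,1/2]&(2/3,1]&1/2\\
L(12,5)&1/3&3/5&(1/4,1/3]&(3/4,1]&2/3\\
L(8,3)&1/4&2/3&(1/6,1/4]&(2/3,1]&1/4\\
M&1/6&2/3&(1/9,1/6]&(2/3,1]&1/6\\
L(24,5)&1/6&3/5&(1/10,1/9]&(3/5,2/3]&1/2\\
L(35,6)&1/7&7/12&(1/12,1/10]&(7/12,7/10]&4/7\\
L(48,7)&1/8&4/7&(1/14,1/12]&(4/7,2/3]&5/8
\end{array}\]
For $(0,\frac1{14}]$, let $g_0=3$ and $g_{k+1}=\lfloor4g_k/3\rfloor$, which gives $3,4,5,6,8,10,\ldots$. Assign $(\frac1{20},\frac1{14}]$ to $G_3$, and assign $\bigl(\frac1{8g_k-4},\frac1{8g_{k-1}-4}\bigr]$ to $G_{g_k}$ for $k\geq1$. Since $6g_k\leq8g_{k-1}$, each of these tilings satisfies $I_T/\theta_1\subseteq(\lambda_T,1]\subseteq(\frac7{10},1]$.

For all of the listed tilings except $L(8,5)$, let $\omega_T$ equal $2/b_1$ on $I_T/\theta_1$ and $0$ elsewhere. The tilings with three speeds all have $\theta_2=\frac12$. Their terms with $c=2$ thus contribute $\mu(2u)$ to \eqref{EqGoal}, where $\mu=\sum b_2\omega_T$ is summed over these tilings and vanishes outside $(\frac23,1]$. The tiling $L(8,5)$ has $(b_1,b_2)=(2,\frac12)$. We let $\omega_{L(8,5)}$ equal $1-\mu/2$ on $(\frac23,1]$ and $0$ elsewhere. Now \eqref{EqGoal} holds for $u\leq\frac12$.

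For $u>\frac12$, only the last term of each tiling contributes. Define the \dfn{load} of $T$ to be $2b_2/b_1$ if $T$ has two speeds and $2(b_3-b_2/4)/b_1$ if it has three. On $(\frac23,1]$, the contribution of $L(8,5)$ is $\frac12-\mu(u)/4$. Hence, the total contribution at $u>\frac12$ is the sum of the loads of the tilings with $u\in I_T/\theta_1$.

By Lemma~\ref{LemL}, the load of $L(p,q)$ is $(q-1)^2(p-q-1)/p^2$. For $M$, we have $(b_1,b_2,b_3)=(6,\frac23,\frac23)$. This gives the last column of the table. For $G_g$, we have
\[b_1=\frac{4(3g-2)^2(g-2)}{3(g^2-1)},\qquad b_2=\frac{4(2g-1)}{3(g^2-1)},\qquad b_3-\frac{b_2}4=\frac{3g^2-5g+1}{3(g^2-1)},\]
so the load is
\[\frac{3g^2-5g+1}{2(g-2)(3g-2)^2}<\frac1{6(g-2)}.\]
Since $g_{k+1}-2\geq\frac43(g_k-2)$, the loads with $g_k\geq8$ sum to less than $\frac19$. The loads of all the tilings $G_{g_k}$ therefore sum to less than
\[\frac{13}{98}+\frac{29}{400}+\frac{17}{338}+\frac{79}{2048}+\frac19<0.41<\frac5{12}.\]
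For $M$ and for each $G_g$, the displayed values show that $b_2\leq2(b_3-b_2/4)$. Consequently, $\mu\leq2(\frac16+\frac5{12})<2$, and $\omega_{L(8,5)}$ is nonnegative. The total load at $u$ is at most
\[\tfrac12+\tfrac47+\tfrac58\ \text{ on }(\tfrac12,\tfrac23],\qquad\tfrac12+\tfrac14+\tfrac16+\tfrac47\ \text{ on }(\tfrac23,\tfrac7{10}],\qquad\tfrac12+\tfrac23+\tfrac14+\tfrac16+\tfrac5{12}\ \text{ on }(\tfrac7{10},1].\]
None of these numbers exceeds $2$. The tiling $U$ has $b_1=\theta_1=1$ and $\lambda_U=\frac12$, so we complete \eqref{EqGoal} by letting $\omega_U$ be $2$ minus the total load on $(\frac12,1]$.
\end{proof}

\section{Upper Bounds}\label{Sec:Upper}

\subsection{Shearing a Strip}
In this subsection, $x$ and $y$ are linear coordinates on the plane, and areas are measured in these coordinates.

\begin{proposition}\label{PropShear}
Let $N\to\infty$ through real values, and let $P=P(N)$ be finite sets in a fixed bounded part of the strip $|y|\leq\frac12$. Suppose that $x$, $y$, and $x+y$ are injective on $P$ and that $|P\cap R|\leq N\area(R)+o(N)$ for every rectangle $R$. Then
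\[\dist(P^x,P^{x+y})\leq N/4+o(N).\]
If $P=-P$ and $0\notin P$, this bound is attained by a symmetric reduced sequence.
\end{proposition}

\begin{proof}
We first record a consequence of the hypothesis. For a fixed interval $Y$ and a fixed function $\sigma$ that is either a step function or linear,
\begin{equation}\label{EqCount}
|\{\xi\in P:y(\xi)\in Y,\ x(\xi)+\sigma(y(\xi))\in I\}|\leq N|Y||I|+o(N)
\end{equation}
uniformly over all intervals $I$. For a fixed $I$, this follows by covering with rectangles. Uniformity follows from boundedness by rounding the endpoints of $I$ to a fine mesh.

Fix $\varepsilon\in(0,1)$. We proceed in five steps, and all choices in the first three are independent of $N$.

\smallskip
\noindent\emph{Step 1: Finitely many tilings.}
Let $Z_{T,\lambda}$ be the odd function on $[-\frac12,\frac12]$ with $Z_{T,\lambda}(y)=V_{T,\lambda}(1-2y)$ for $y>0$. It is a nondecreasing step function. Proposition~\ref{PropMix} provides a measure $\nu$ of total mass $\frac14$ on pairs $(T,\lambda)$ such that $\int Z_{T,\lambda}(y)\,d\nu=y$.

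Choose finitely many of the tilings and, for each, a nondegenerate compact interval $\Lambda_T\subseteq(\lambda_T,1)$. Let $\Omega$ be the resulting set of pairs $(T,\lambda)$. By monotone convergence, we can ensure that $\int_\Omega Z_{T,\lambda}(\frac12)\,d\nu\geq\frac12-\varepsilon$. Put
\[\rho(y)=y-(1-\varepsilon)\int_\Omega Z_{T,\lambda}(y)\,d\nu=\varepsilon y+(1-\varepsilon)\int_{\Omega^c}Z_{T,\lambda}(y)\,d\nu.\]
Then
\begin{equation}\label{EqRho}
|\rho|\leq2\varepsilon\qquad\text{and}\qquad\rho(y)-\rho(y')\geq\varepsilon(y-y')\quad\text{for }y\geq y'.
\end{equation}

\smallskip
\noindent\emph{Step 2: Marked wires.}
In each chosen tiling, select two row wires of each speed and one wall at a nonzero free integer. Let $Q$ be a large integer such that the moves of all the chosen tilings are invariant under shifting positions by $Q$. \dfn{Mark} the selected wires, their shifts by multiples of $Q$, and the mirror images of all of these. For large $Q$, every speed, including $0$, has two disjoint marked families, each of density $1/Q$ before renumbering. We also take $Q$ so large that every nonzero speed has unmarked wires and that $2/Q<1/\lambda-1$ on each $\Lambda_T$.

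Consider two marked families with different speeds $v$ and $v'$. The time at which the $i^\text{th}$ shift in one meets the $j^\text{th}$ shift in the other depends only on $i-j$. If this time lies in $[1,k]$, then $|i-j|Q\leq|v-v'|k+O(1)$. Hence, two marked wires meet in at most $Ck/Q+O(1)$ of the first $k$ moves, where $C$ depends only on the chosen tilings. Fix $Q$ with $C/Q\leq\varepsilon$, and put
\[\eta=\frac1{2Q},\qquad\delta=\frac{\varepsilon\eta}4.\]

\smallskip
\noindent\emph{Step 3: Phases and teams.}
On $\Omega$, the measure $\nu$ has bounded density, and the total variation of $\lambda\mapsto Z_{T,\lambda}(y)$ is bounded uniformly in $y$. Riemann sums for the integral over $\Omega$ therefore converge uniformly in $y$. So there are pairs $(T_m,\lambda_m)\in\Omega$ with $\lambda_m$ rational and numbers $t_m\geq0$, for $1\leq m\leq m_0$, such that the functions $\sigma_m=\sum_{i\leq m}t_iZ_{T_i,\lambda_i}$ satisfy
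\begin{equation}\label{EqRiemann}
\sum_mt_m\leq\tfrac14\qquad\text{and}\qquad|\sigma_{m_0}(y)+\rho(y)-y|\leq\delta/2\quad\text{for all }y.
\end{equation}

Fix $m$, and write $(T,\lambda)=(T_m,\lambda_m)$. Add unmarked walls to $T$, in two disjoint periodic families that are mirror images of each other, so that all the walls together have density $1/\lambda-1$. To see that this is possible, work modulo a large multiple $Q'$ of $Q$ for which $(1/\lambda-1)Q'$ is an even integer. All but at most two free residues fall into pairs $\{d,-d\}$, and there are enough pairs because $\lambda>\lambda_T$. Renumber the positions consecutively by $\Z+\frac12$, preserving the reflection symmetry.

Divide the wires into \dfn{teams}, listed in weakly increasing order of speed. For each nonzero speed, list one marked family, then the unmarked wires, then the other marked family. For speed $0$, list one marked family, the two unmarked families, and the other marked family. Do this so that reflection reverses the list, and number the teams $\ldots,-2,-1,1,2,\ldots$ from the middle.

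Cut $[-\frac12,\frac12]$ into consecutive intervals $Y_c$ whose lengths are the densities of the teams. Assign each nonzero common endpoint to the interval nearer to $0$, and assign $0$ to $Y_1$. By \eqref{EqProfile}, team $c$ has speed $Z_{T,\lambda}(y)$ for every $y\in Y_c$. A marked team has density $\lambda/Q\geq\eta$, so:
\begin{equation}\label{EqGap}
\parbox{0.82\textwidth}{if two teams have different speeds and are not both marked, then their intervals are at distance at least $\eta$.}
\end{equation}

\smallskip
\noindent\emph{Step 4: Running the phases.}
We construct injective functions $\psi_0,\ldots,\psi_{m_0}$ on $P$ with $\psi_0=Nx$ and
\begin{equation}\label{EqPsi}
\psi_m=N(x+\sigma_m(y))+o(N)
\end{equation}
uniformly on $P$. We also construct moves that lead from the ordering by $\psi_{m-1}$ to the ordering by $\psi_m$.

Suppose $\psi_{m-1}$ is given, and consider the teams of phase $m$. Say a point is of type $c$ if its $y$-coordinate lies in $Y_c$. By \eqref{EqCount}, at most $|Y_c||I|+o(N)$ points of type $c$ have $\psi_{m-1}$ in a given interval $I$. On the other hand, $|Y_c||I|+O(1)$ wires of team $c$ start in $I$. So there is a positive $E=o(N)$ such that, for all $c$, all $\alpha\leq\beta$, and all $\gamma$, the number of points of type $c$ with $\psi_{m-1}\in[\alpha,\beta]$ is at most the number of wires of team $c$ starting in $[\alpha+\gamma,\beta+\gamma+E)$.

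For $c>0$, take the points of type $c$ in increasing order of $\psi_{m-1}$. Place each point $\xi$ on the leftmost wire of team $c$ that starts at or after $\psi_{m-1}(\xi)+cE$ and is to the right of the wires of that team already used. This wire starts before $\psi_{m-1}(\xi)+(c+1)E$. Indeed, let $\xi'$ be the last point, up to and including $\xi$, that received the first wire of the team at or after $\psi_{m-1}(\xi')+cE$. The points from $\xi'$ to $\xi$ receive consecutive wires of the team, so the choice of $E$ applies with $[\alpha,\beta]=[\psi_{m-1}(\xi'),\psi_{m-1}(\xi)]$ and $\gamma=cE$. For $c<0$, use the mirror image of this rule.

This placement preserves the order within each type, and it shifts points of higher type farther to the right than points of lower type. It therefore reverses a pair only if the left point has the larger $y$-coordinate. All shifts are $o(N)$, so all ranks change by $o(N)$, by \eqref{EqCount}. Lemma~\ref{LemShort} realizes the change of ordering with $o(N)$ moves.

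Now perform the first $\lfloor t_mN\rfloor$ moves of the tiling with its walls, ignoring the unoccupied wires. Let $\psi_m(\xi)$ be the final position of the wire carrying $\xi$. This wire has speed $Z_{T_m,\lambda_m}(y(\xi))$, so \eqref{EqPsi} holds.

Altogether, we have used at most $N/4+o(N)$ moves to go from $P^x$ to the ordering $\widetilde\pi$ by $\psi_{m_0}$. Every block has size at most $7$ and is decreasing in $y$. In particular, no pair is reversed twice.

\smallskip
\noindent\emph{Step 5: Correcting the errors.}
The moves just constructed may reverse some pairs that have the same order in $P^x$ and $P^{x+y}$. To repair this, put
\[F=x+y,\qquad\widetilde F=\psi_{m_0}/N+\rho(y).\]
By \eqref{EqRiemann} and \eqref{EqPsi}, we have $|F-\widetilde F|\leq\delta$ for large $N$. Suppose $\xi$ precedes $\xi'$ in a block that is about to be reversed. Since the pair is never reversed again, $\psi_{m_0}(\xi)>\psi_{m_0}(\xi')$. By \eqref{EqRho},
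\[\widetilde F(\xi)-\widetilde F(\xi')>\varepsilon\bigl(y(\xi)-y(\xi')\bigr)>0.\]
Thus all blocks are decreasing in $\widetilde F$. Since $\varepsilon\eta>2\delta$, statement \eqref{EqGap} shows that a move of a tiling can be risky only if two marked wires meet in it. By Step~2, at most $\varepsilon N/4+o(N)$ moves are risky, including those spent on placements.

Lemma~\ref{LemRobust} gives at most $N/4+2\varepsilon N+o(N)$ moves, reversing only blocks decreasing in $F$, that take $P^x$ to an ordering $\pi'$ with
\[|F(\pi'_i)-\psi_{m_0}(\widetilde\pi_i)/N|\leq\delta+2\varepsilon\leq3\varepsilon\qquad\text{for all }i.\]
The numbers $\psi_{m_0}(\widetilde\pi_i)$ increase with $i$. Hence, two points that are ordered differently by $\pi'$ and $P^F$ have $F$-values within $6\varepsilon$. By \eqref{EqCount}, the ranks of each point in $\pi'$ and $P^F$ differ by at most $12\varepsilon N+o(N)$. Lemma~\ref{LemShort} finishes the sorting in $24\varepsilon N+o(N)$ moves.

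The resulting sequence reverses only blocks decreasing in $F$, so it is reduced. It has at most $N/4+26\varepsilon N+o(N)$ moves, and $\varepsilon$ is arbitrary.

Finally, suppose $P=-P$ and $0\notin P$. No point has $y=0$, because $y$ is injective. By induction, Step~4 places $\xi$ and $-\xi$ on mirror-image wires, so every $\psi_m$ is odd. The symmetric versions of Lemmas~\ref{LemShort} and~\ref{LemRobust} then make the whole sequence symmetric.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of the upper bound in Theorem~\ref{ThmConvex}]
Let $\|\cdot\|$ be the norm with unit ball $K$, and fix $\varepsilon\in(0,\frac14)$. Choose functionals $f=f_0,f_1,\ldots,f_k=f'$ in order along the segment from $f$ to $f'$. By avoiding countably many points of the segment, we can make each of them injective on every $P_n$. Let $\Delta_i$ be the double wedge $\{f_{i-1}f_i\leq0\}$. Take the subdivision so fine that any two unit vectors in the same half of any $\Delta_i$ are within $\varepsilon$ of each other.

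Fix $i$. A supporting line of $K$ at a unit vector in $\Delta_i$ gives a linear functional $y$ with $|y(\xi)|\leq\frac12\|\xi\|$ everywhere and $|y(\xi)|\geq\frac12(1-\varepsilon)\|\xi\|$ on $\Delta_i$. After shrinking and perturbing $y$ slightly, we may assume that it is injective on every $P_n$ and that these inequalities hold with $2\varepsilon$ in place of $\varepsilon$. Since $y$ does not vanish on $\Delta_i\setminus\{0\}$, we can choose its sign so that $y=\beta f_i-\alpha f_{i-1}$ with $\alpha,\beta>0$. Put $x=\alpha f_{i-1}$, so that $x+y=\beta f_i$.

Let $\kappa$ be the Euclidean area of $\{0\leq x,y\leq1\}$. Proposition~\ref{PropShear} applies with $N=\kappa n$. The set $\Delta_i\cap\{|y|\leq\frac12\}$ has Euclidean area $\kappa/4$ and is contained in $(1-2\varepsilon)^{-1}(\Delta_i\cap K)$. Therefore,
\[\dist\bigl(P_n^{f_{i-1}},P_n^{f_i}\bigr)\leq\frac{\kappa n}4+o(n)\leq\frac{\area(\Delta_i\cap K)}{(1-2\varepsilon)^2}\,n+o(n).\]
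For any two points $\xi$ and $\xi'$, the sign of $f_i(\xi-\xi')$ changes at most once as $i$ increases. The concatenation of these $k$ sequences is thus reduced. The areas $\area(\Delta_i\cap K)$ sum to $a$, and $\varepsilon$ is arbitrary, so the theorem follows. If $P_n=-P_n$ and $0\notin P_n$, then the sequence we have constructed can be taken symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
First consider a quasirandom sequence $(w_n)$. Apply Theorem~\ref{ThmConvex} to its plots, with $K=[-\frac12,\frac12]^2$ and with the two coordinates as $f$ and $f'$. Here $a=\frac12$, so $\ung(w_n)=n/2+o(n)$ in type $A$. In type $B$, the plot has $2n$ points, is centrally symmetric, and avoids the origin. Since the upper bound is attained by symmetric moves, $\ung_{B_n}(w_n)=n+o(n)$. In type $D$, Lemma~\ref{LemBD} and Proposition~\ref{PropD} give $\ung_{D_n}(w_n)=n+o(n)$. In all three cases, $\ung(w_n)/h\to\frac12$.

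Now let $w$ be uniformly random, with $n\geq3$. For $|i|\neq|j|$, the pair $(w(i),w(j))$ is uniformly distributed over pairs of values with distinct absolute values. The proportion of the plot in a fixed rectangle $R$ therefore has mean $\area(K\cap R)+o(1)$ and variance $o(1)$. Apply Chebyshev's inequality to the cells of a grid whose mesh tends to $0$ sufficiently slowly. This gives sets $X_n\subseteq W$ of probability $1-o(1)$ such that every sequence with $w_n\in X_n$ is quasirandom. Hence $\ung(w)/h\to\frac12$ uniformly on $X_n$, which proves convergence in probability. The means converge because $0\leq\ung(w)\leq h-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{CorAllowable}]
Apply Theorem~\ref{ThmConvex} to the consecutive pairs in $f_1,\ldots,f_k,-f_1$, and concatenate the sequences. Each pair of points changes order exactly once during the half-turn, so the result is an allowable sequence. The double wedges partition $K$ up to a null set, so it has $(1+o(1))n$ moves. For the last assertion, use the plot of a permutation in the set $X_n$ above, taking $f_1$ to be the second coordinate and $f_2$ the first.
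\end{proof}

\section{Further Directions}\label{Sec:Further}

Our proof gives no explicit rate of convergence. The number of entries of a random $w\in S_n$ that must cross the middle has fluctuations of order $\sqrt n$. Is $\ung(w)$ typically within $o(\sqrt n)$ of twice this number? A positive answer would give a central limit theorem for the Ungar length.

It would also be interesting to know exactly which distributions of speeds can be obtained at full capacity. Proposition~\ref{PropMix} treats only the uniform distribution. A complete answer would be a first step toward a version of Theorem~\ref{ThmConvex} for nonuniform measures.

Finally, one can ask for a version of Ungar's slope theorem in every finite irreducible Coxeter group: what is the least number of factors in a length-additive factorization of the longest element into elements $w_0(J)$ with $J\neq S$? The answer can be well below $h$. In $F_4$, where $h=12$, the longest element equals $\bigl(w_0(\{s_2,s_3\})\,w_0(\{s_1,s_4\})\bigr)^4$. This factorization has $8$ factors and comes from the known embedding of the dihedral group of order $16$ in $F_4$ (see \cite{Muhlherr}).

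\end{document}
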